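\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\e{\varepsilon}
\def\si{\sigma}
\def\d{\partial}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\I{{\mathcal I}}
\def\T{{\mathcal T}}
\def\M{{\mathcal M}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{hyp}[theo]{Assumption}
\theoremstyle{definition}
\newtheorem{defin}[theo]{{\sc Definition}}
\theoremstyle{remark}
\newtheorem*{rema}{{\sc Remark}}
\numberwithin{equation}{section}

\begin{document}
\title[Semiclassical NLS with subquadratic potential]{Focusing initial data and caustic crossing for semiclassical nonlinear Schr\"odinger equations with a subquadratic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
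\maketitle

\section{Introduction}

This paper is concerned with the behaviour, as $\e\to0$, of the solution $u^\e:\R_+\times\R^n\to\mathbb C$ to
\begin{equation}\label{eq:pb}
i\e\d_tu^\e+\frac{\e^2}2\Delta u^\e=V(t,x)u^\e+\e^{n\si}|u^\e|^{2\si}u^\e,
\qquad u^\e(0,x)=\frac1{\e^{n/2}}\varphi\Big(\frac x\e\Big).
\end{equation}
The isotropic harmonic potential was treated by Carles \cite{Ca03}, and the other polynomials of degree at most two by Carles and Miller \cite{CM}. Two r\'egimes appear. For $t=O(\e)$ the potential plays no role, and the profile of $u^\e$ follows the solution to
\begin{equation}\label{eq:nls}
i\d_t\psi+\tfrac12\Delta\psi=|\psi|^{2\si}\psi,\qquad \psi_{\mid t=0}=\varphi.
\end{equation}
For $t\gg\e$, and as long as the rays do not meet again at one point, $u^\e$ is close to the linear wave issued from the scattering state of $\psi$. The main theorem of \cite{CM} requires $n\le5$ and $\si>1/2$. For large data in dimension $n\le2$, it also requires $\si$ to exceed the Strauss exponent.

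The proof in \cite{CM} uses Heisenberg observables which act on the nonlinearity like derivatives, and it is shown there that these exist only for quadratic potentials. For a general subquadratic potential, only the first r\'egime is obtained in \cite{CM}. The second one is stated as an open problem in \cite[\S1.2]{Ca06}, and we are not aware of a later solution. Related results are the linearizability criterion of \cite{CFG}, and the study of concentrating solutions for the energy-critical power in \cite{Jao}.

A general potential creates caustics of arbitrary type. When $\si<2/n$, Strichartz estimates no longer show that a small error in $L^2$ stays small while a caustic is crossed. We refer to \cite{HK} for the formal theory of nonlinear caustics, and to \cite{JMR} for dissipative hyperbolic equations. We justify the second r\'egime, through all caustics, under the following assumptions.

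\begin{hyp}\label{hyp:pot}
The potential $V\in C^\infty(\R\times\R^n;\R)$ satisfies $V(t,0)=0$, and $\d_x^\nu V$ is bounded on $[-T,T]\times\R^n$ for all $T>0$ and $|\nu|\ge2$.
\end{hyp}

\begin{hyp}\label{hyp:nl}
We have $\varphi\in\Sigma:=\{g\in H^1(\R^n);\ |x|g\in L^2\}$ and $\si>1/n$. If $n\ge3$, then $\si<2/(n-2)$.
\end{hyp}

\begin{rema}
The condition $V(t,0)=0$ can be arranged by a gauge transform. Data $\e^{-n/2}\varphi((x-x_0)/\e)e^{ix\cdot\xi_0/\e}$ reduce to ours by a translation and a change of $\varphi$. Negative times are treated by time reversal.
\end{rema}

Let $U_0(t)=e^{it\Delta/2}$. Under Assumption~\ref{hyp:nl}, there exists $\psi_+\in H^1$ such that
\begin{equation}\label{eq:scatt}
\|U_0(-t)\psi(t)-\psi_+\|_{H^1}\to0\quad\text{as }t\to+\infty.
\end{equation}
See \cite{GV} for $\si\ge2/n$, and \cite{TY,BGTV} for $\si<2/n$. For $\si\le1/n$ and $\varphi\ne0$ there is no such $\psi_+$ (\cite{Ba,Caz}), so the lower bound on $\si$ cannot be relaxed. Since $\psi_+$ is not known to lie in $\Sigma$ for all these $\si$, we fix $\chi\in C_0^\infty(\R^n)$ equal to $1$ near the origin, and define $u_+^\e$ by
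\begin{equation}\label{eq:up}
i\e\d_tu_+^\e+\frac{\e^2}2\Delta u_+^\e=Vu_+^\e,\qquad u_+^\e(0,x)=\frac{\chi(x)}{\e^{n/2}}\psi_+\Big(\frac x\e\Big).
\end{equation}
When $\psi_+\in\Sigma$, one may take $\chi\equiv1$ in what follows. The rays issued from the origin are given by
$$\d_tX=P,\qquad \d_tP=-\nabla V(t,X),\qquad X(0,\xi)=0,\quad P(0,\xi)=\xi.$$

\begin{defin}
A point $(t,\xi)$ with $t>0$ is \emph{conjugate}, of multiplicity $k$, if $k=\dim\ker\d_\xi X(t,\xi)\ge1$. It is a \emph{fold} if $k=1$ and the derivative of $\det\d_\xi X$ along this kernel is not zero. It is \emph{focal} if $\d_\xi^\nu X(t,\xi)=0$ for all $|\nu|\ge1$.

Let $T_c$ and $T_f$ be the infima of the times of the conjugate points and of the folds, respectively. Let $T_*$ be the infimum of the $T>0$ such that the set of $\xi$ having a focal point in $]0,T]$ has positive measure. These times may be infinite.
\end{defin}

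Set $\|g\|_{\Sigma_\e}=\|g\|_{L^2}+\|\e\nabla g\|_{L^2}+\|xg\|_{L^2}$. Our main result is the following.

\begin{theo}\label{theo}
Let Assumptions~\ref{hyp:pot} and \ref{hyp:nl} hold, and let $0<T<T_*$. In the three cases
\begin{equation}\label{eq:exc}
n=1,\ \si<2;\qquad n=2,\ \si\le\tfrac23;\qquad n=3,\ \si\le\tfrac5{14},
\end{equation}
assume also $T<T_f$.\\
1. For all $\e\in\,]0,1]$, \eqref{eq:pb} has a unique solution $u^\e\in C(\R_+;\Sigma)$.\\
2. Its behaviour as $\e\to0$ is as follows.
\begin{itemize}
\item For every $\Lambda>0$,
\begin{equation}\label{eq:asym1}
\lim_{\e\to0}\ \sup_{0\le t\le\Lambda}\big\|\e^{n/2}u^\e(\e t,\e\,\cdot)-\psi(t)\big\|_\Sigma=0.
\end{equation}
\item After the boundary layer,
\begin{equation}\label{eq:asym2}
\lim_{\Lambda\to+\infty}\ \limsup_{\e\to0}\ \sup_{\Lambda\e\le t\le T}\|u^\e(t)-u_+^\e(t)\|_{\Sigma_\e}=0.
\end{equation}
\end{itemize}
\end{theo}

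For analytic potentials, the condition on $T$ is also necessary.

\begin{cor}\label{cor}
Let Assumptions~\ref{hyp:pot} and \ref{hyp:nl} hold, with $V$ real analytic and $\varphi\neq0$. Exclude the cases \eqref{eq:exc}, which is no restriction if $n\ge4$. Then $T_*$ is the first positive time at which all the rays meet at one point, and \eqref{eq:asym2} holds if and only if $T<T_*$.
\end{cor}

\begin{rema}
If $V$ is a polynomial of degree at most two, then $\d_\xi X$ does not depend on $\xi$, so $T_f=\infty$. The non-refocusing assumption of \cite{CM} then means $T_*=\infty$. Theorem~\ref{theo} thus contains the main theorem of \cite{CM}. For these potentials it extends that theorem to all dimensions, all short range energy-subcritical powers and all data in $\Sigma$.
\end{rema}

\begin{rema}
We expect the condition $T<T_f$ to be unnecessary in the cases \eqref{eq:exc}, but we have not been able to remove it; see Section~\ref{sec:last}.
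\end{rema}

The proof does not estimate $u^\e-u^\e_+$ directly. As in Tsutsumi and Yajima \cite{TY}, we test $u^\e$ against linear solutions, and use the conservation of mass to pass from weak to strong convergence. Before $T_c$, the error is controlled by a modulated energy (see \cite{Br}), which replaces the pseudo-conformal law of \cite{GV}. After $T_c$, we take thin beams of rays as test functions. Almost every beam meets only caustics of a few simple types. For $\si<2/n$, Morawetz estimates with weights adapted to these caustics show that $u^\e$ cannot interact with the beam there.

Section~\ref{sec:lin} contains the geometry and the estimates on beams, and Section~\ref{sec:apriori} the a priori estimates for $u^\e$. We prove \eqref{eq:asym1} in Section~\ref{sec:cl} and \eqref{eq:asym2} in Section~\ref{sec:beyond}. Corollary~\ref{cor} is proved in Section~\ref{sec:last}. Throughout, we write
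$$\alpha=n\si>1,\qquad s=2\si+2,\qquad D=-i\nabla,\qquad F(u)=|u|^{2\si}u.$$
We often drop the superscript $\e$. Constants may depend on $T$.

\section{The linear equation}\label{sec:lin}

Let $U^\e(t,t')$ be the propagator of the linear equation in \eqref{eq:up}. It is unitary on $L^2$. Commuting the equation with $x$ and $\e D$ shows that, on bounded time intervals and uniformly in $\e$, it is bounded for each of the norms
\begin{equation}\label{eq:Nm}
\sum_{|\nu|+|\nu'|\le m}\|x^\nu(\e D)^{\nu'}g\|_{L^2},\qquad m\in\N.
\end{equation}
Call $(q,l)$ admissible if $2/q=n(1/2-1/l)$, $2\le l<\infty$ and $q>2$. By \cite{Fu,KT} (see \cite[\S3]{CM}), for admissible pairs and on bounded time intervals,
\begin{equation}\label{eq:str}
\begin{gathered}
\e^{1/q}\|U^\e(t,t')g\|_{L^q_tL^l_x}\lesssim\|g\|_{L^2},\\
\e^{1/q_1+1/q_2}\Big\|\int_{t'}^tU^\e(t,\tau)G(\tau)d\tau\Big\|_{L^{q_1}_tL^{l_1}_x}\lesssim\|G\|_{L^{q_2'}_tL^{l_2'}_x}.
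\end{gathered}
\end{equation}
We introduce the unitary operators $R^\e(t)g=U^\e(t,0)[\e^{-n/2}g(\cdot/\e)]$. For $a\in L^2$, we set $v_a(t)=R^\e(t)\mathcal F^{-1}a$, where $\mathcal F$ is the unitary Fourier transform.

\subsection{Before the first conjugate point}

\begin{lem}\label{lem:S}
We have $T_c>0$. If $T<T_c$, there is a smooth solution $S$ to $\d_tS+\frac12|\nabla S|^2+V=0$ on $]0,T]\times\R^n$ such that
$$|\nabla^2S-t^{-1}I|\lesssim t,\qquad|\nabla^4S|\lesssim t^{-1},\qquad|\nabla S|\lesssim1+|x|/t.$$
\end{lem}

\begin{proof}
The matrices $A=\d_\xi X$ and $B=\d_\xi P$ solve $A'=B$, $B'=-(\nabla^2V)A$, with $A(0)=0$ and $B(0)=I$. Uniformly in $\xi$, we get $A=t(I+O(t^2))$ and $B=I+O(t^2)$. By induction, $\d_\xi^\nu X=O(t^{|\nu|+2})$ and $\d_\xi^\nu P=O(t^{|\nu|+1})$ for $|\nu|\ge2$. In particular $A^{-1}=O(1/t)$ on some interval $]0,\delta]$.

On $]0,T_c[$, the symmetric matrix $W=BA^{-1}$ solves $W'=-W^2-\nabla^2V$. For a unit vector $e$, the function $w=We\cdot e$ thus satisfies $w'\le C-w^2$. It is bounded above on $[\delta,T]$. It is also bounded below there, uniformly in $e$ and $\xi$, since otherwise it would reach $-\infty$ before $T_c$. As $(A^{-1})'=-A^{-1}W$, the matrix $A^{-1}$ is bounded on $[\delta,T]\times\R^n$.

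By Hadamard's theorem, $X(t,\cdot)$ is a diffeomorphism of $\R^n$. Let $S(t,X(t,\xi))$ be the action of the ray. Then $S$ solves the eikonal equation and $\nabla S(t,X)=P$. The estimates follow from the chain rule, with $X(t,0)=O(t^2)$ and $P(t,0)=O(t)$.
\end{proof}

\subsection{Conjugate points on almost every ray}

Let $t_0>0$ and $k=\dim\ker\d_\xi X(t_0,\xi_0)\ge0$. After a rotation, write $x=(x',x'')\in\R^k\times\R^{n-k}$, the range of $\d_\xi X(t_0,\xi_0)$ being $\{x'=0\}$. Since $\{(X,P)(t_0,\xi);\ \xi\in\R^n\}$ is Lagrangian,
$$(t,\xi)\mapsto y=(t,x'',\theta):=(t,X''(t,\xi),P'(t,\xi))$$
is a diffeomorphism near $(t_0,\xi_0)$. We call it a \emph{chart}. The form $P\cdot dX-(\frac12|P|^2+V)dt$ is closed, so there is a function $H(t,x'',\theta)$ with
$$X'=H_\theta,\qquad P''=-H_{x''},\qquad H_t=\tfrac12|\theta|^2+\tfrac12|H_{x''}|^2+V(t,H_\theta,x'').$$
The multiplicity of a point of the chart is $\dim\ker H_{\theta\theta}$. The derivative along the rays is $Z=\d_t-H_{x''}\cdot\d_{x''}-V_{x'}\cdot\d_\theta$. Differentiating the equation for $H$ twice gives
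$$ZH_{\theta\theta}=I+H_{\theta x''}H_{x''\theta}+H_{\theta\theta}V_{x'x'}H_{\theta\theta}.$$
As $H_{\theta\theta}=0$ at the base point, we may shrink the chart so that
\begin{equation}\label{eq:mono}
ZH_{\theta\theta}\ge\tfrac12I.
\end{equation}
When $k=1$, the folds are the points where $H_{\theta\theta}=0$ and $H_{\theta\theta\theta}\ne0$.

We write $g_1\equiv g_2$ if $g_1-g_2$ vanishes to infinite order at the point $y_0=(t_0,x_0'',\theta_0)$ under consideration. The next lemma is an almost everywhere version of Warner's description of regular conjugate points \cite{Wa}.

\begin{lem}\label{lem:nf}
For almost every $\xi_0$, each conjugate point $(t_0,\xi_0)$ which is not a fold lies in a chart, with $k$ equal to its multiplicity, where
\begin{equation}\label{eq:nf}
H\equiv H_0(t,x'')+Y(t,x'')\cdot(\theta-\theta_0)+f(t,x'')\,G(t,x'',\theta).
\end{equation}
Here $f(y_0)=0$, $Zf(y_0)\neq0$, $G_{\theta\theta}(y_0)$ is positive definite, and either $f=t-t_0$ or $\d_{x''}f(y_0)\ne0$. If $k=n$, the point is focal.
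\end{lem}

\begin{proof}
The points of multiplicity $k$ are covered by countably many charts based at such points. Fix one, and let $h=\operatorname{tr}H_{\theta\theta}$. By \eqref{eq:mono}, $\Gamma=\{h=0\}$ is a hypersurface transverse to the rays. Null subsets of $\Gamma$ therefore correspond to null sets of $\xi$. The points of multiplicity $k$ form the set $E=\{H_{\theta\theta}=0\}\subset\Gamma$.

The differential of a smooth function vanishes almost everywhere on its zero set. By iteration, if a smooth function $g$ vanishes on a measurable set $E'\subset\Gamma$, then $g_{\mid\Gamma}$ is flat at almost every $y_0\in E'$. At such a point, $g\equiv hg_1$ with $g_1$ smooth. We use this fact three times.

First, $H_{\theta\theta}\equiv hG_1$ at almost every $y_0\in E$, and $G_1(y_0)$ is positive definite by \eqref{eq:mono}. If such a point is not a fold, then $\d_\theta h(y_0)=0$. For $k=1$ this is the definition. For $k\ge2$, the symmetry of $H_{\theta\theta\theta}$ gives
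$$\d_{\theta_l}h\,(G_1)_{ij}=\d_{\theta_i}h\,(G_1)_{lj}\quad\text{at }y_0.$$
It suffices to contract this with $w_iw_j$, where $w\ne0$ is orthogonal to $\d_\theta h(y_0)$.

Second, $\d_\theta h\equiv hg_1$ at almost every point of $E_1=E\cap\{\d_\theta h=0\}$. Integrating this linear equation along segments issued from $\theta_0$, we find $h\equiv ef$, with $e$ smooth and positive and $f(t,x'')=h(t,x'',\theta_0)$. Moreover $Zf(y_0)=Zh(y_0)>0$. We keep this $f$ if $\d_{x''}h(y_0)\neq0$.

Third, $\d_{(x'',\theta)}h\equiv hg_2$ at almost every point of $E_1\cap\{\d_{x''}h=0\}$. The same integration gives $h\equiv e\,h(t,x_0'',\theta_0)$. Since $\d_th(y_0)=Zh(y_0)>0$, we get $h\equiv\tilde ef$, with $\tilde e>0$ and $f=t-t_0$.

In both cases $H_{\theta\theta}\equiv fG_2$ with $G_2(y_0)$ positive definite. Taylor's formula in $\theta$ gives \eqref{eq:nf}. If $k=n$, there is no variable $x''$, so $f=t-t_0$. Then $X=H_\theta$ is constant to infinite order at time $t_0$.
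\end{proof}

Let $T<T_*$. We call $\xi_0$ \emph{good} if each conjugate point $(t_0,\xi_0)$ with $t_0\le T$ is either a fold, or of the form \eqref{eq:nf} with $1\le k\le n-1$. By Lemma~\ref{lem:nf}, almost every $\xi_0$ is good. We also note that
\begin{equation}\label{eq:n1}
T_c\ge\min(T_f,T_*)\quad\text{if }n=1.
\end{equation}
Indeed, $\Gamma$ then consists of conjugate points. A conjugate point before $\min(T_f,T_*)$ would thus produce one on an open set of rays. None would be a fold, so almost all would be focal, which is impossible before $T_*$.

\subsection{Thin beams}

In a chart, set
$$\I(b)(t,x)=\e^{-k/2}\int_{\R^k}e^{i(x'\cdot\theta-H(t,x'',\theta))/\e}\,b(t,x'',\theta)\,d\theta.$$
We use the construction of Maslov (\cite{MF,Du}) in the following form.

\begin{prop}\label{prop:maslov}
Let $(t_0,\xi_0)$ lie in a chart. There are a compact interval $J$ centred at $t_0$, a ball $\omega$ centred at $\xi_0$ and $M\in\N$ with the following property. For $a\in C_0^\infty(\omega)$, there is an amplitude $b=b^\e$, supported in the image of $J\times\operatorname{supp}a$, such that
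$$\|v_a-\I(b)\|_{L^\infty(J;L^2\cap L^\infty)}\lesssim\e^2\|a\|_{C^M},\qquad\|b\|_{C^m}\lesssim_m\|a\|_{C^{m+M}}.$$
\end{prop}

Here $b$ is a finite sum $\sum\e^jb_j$, and each $b_j$ is obtained from $a$ by a differential operator and transport along the rays. The remainder is estimated by \eqref{eq:Nm} and the Sobolev embedding.

Fix a good $\xi_0$. Let $\kappa>0$, $c=\e^\kappa$ and $a\in C_0^\infty(B(\xi_0,c))$. We write $A\lessapprox B$ if, for $\e$ small,
$$A\le Cc^{-M}\|a\|_{C^M}B.$$
The integer $M$ may depend on $\xi_0$ but \emph{not on $\kappa$}. The constant $C$ and the threshold on $\e$ may depend on both, but not on $a$. A function is \emph{negligible} if its norm in $L^\infty(J;L^2\cap L^\infty)$ is $\lessapprox\e^2$.

Fix $t_0\in\,]0,T]$ and take $J$ small. Let $Q=J\times\{|x'|\le R\}\times\{|x''-x_0''|\le\delta\}$, with $R$ large and $\delta$ small.

\begin{lem}\label{lem:beam}
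Let $b$ be supported in the image of $J\times B(\xi_0,c)$, with each derivative $\lessapprox1$. Then $\I(b)$ is negligible outside $Q$. On $Q$, the following holds.\\
1. If $k=0$, then $|\I(b)|\lessapprox1$.\\
2. For a fold, $|\I(b)|\lessapprox(\e^{2/3}+|z|)^{-1/4}$, for a real function $z(t,x)$ with $\d_{x'}z=1$.\\
3. In the case \eqref{eq:nf}, $|\I(b)|\lessapprox(\e+|z|)^{-k/2}$, where $z=(f,x'-Y)\in\R^{k+1}$.
\end{lem}

\begin{proof}
For $|x'|\ge R$, integrate by parts in $\theta$. For $|x''-x_0''|\ge\delta$, the integral vanishes. The first case is obvious.

For a fold, let $\theta_c(t,x'')$ solve $H_{\theta\theta}=0$, and set $z=x'-H_\theta(t,x'',\theta_c)$. The phase $\Phi=x'\theta-H$ satisfies
$$\Phi_\theta=z+O(|\theta-\theta_c|^2),\qquad|\Phi_{\theta\theta}|\sim|\theta-\theta_c|,\qquad|\Phi_{\theta\theta\theta}|\sim1.$$
Van der Corput's lemma (\cite[Ch.~VIII]{St}) with the third derivative gives $|\I(b)|\lessapprox\e^{-1/6}$. For $|z|\ge\e^{2/3}$, apply it with the first derivative where $|\theta-\theta_c|\le\eta|z|^{1/2}$, $\eta$ small, and with the second derivative elsewhere. This gives $|\I(b)|\lessapprox\e^{1/2}|z|^{-1}+|z|^{-1/4}\lesssim|z|^{-1/4}$.

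For the third case we need an elementary estimate. Let $\phi$ have bounded derivatives of order $\ge2$ on a ball containing $\operatorname{supp}b$, with $\pm\phi''\ge\lambda I$ there. Then, for $\mu\ge1$,
\begin{equation}\label{eq:sp}
\Big|\int e^{i\mu\phi}b\,d\theta\Big|\lesssim\lambda^{-k}\mu^{-k/2}\|b\|_{C^{k+1}}.
\end{equation}
Indeed, integrate by parts $k+1$ times with $(1+\mu|\nabla\phi|^2)^{-1}(1-i\nabla\phi\cdot\nabla)$. This bounds the integrand by $(1+\mu|\nabla\phi|^2)^{-(k+1)/2}\|b\|_{C^{k+1}}$, and one takes $\nabla\phi$ as a new variable.

At time $t$, the support of $b$ is within $O(c)$ of the ray $\xi_0$. If $|t-t_0|\ge c^{1/2}$, then \eqref{eq:mono} gives $\pm H_{\theta\theta}\ge\frac14c^{1/2}I$ on that neighbourhood. So $|\I(b)|\lessapprox1$ by \eqref{eq:sp}, which suffices since $z$ is bounded on $Q$.

If $|t-t_0|\le c^{1/2}$, the support of $b$ is within $O(\e^{\kappa/2})$ of $y_0$. Let $H_\flat$ be the flat remainder in \eqref{eq:nf}. All the derivatives of $e^{-iH_\flat/\e}$ are bounded there, by constants depending on $\kappa$, so this factor can be included in $b$. Up to terms independent of $\theta$, the phase becomes $(x'-Y)\cdot\theta-fG$. If $|z|\lesssim\e$, use the trivial bound $\e^{-k/2}$. Otherwise, if $|x'-Y|\le C|f|$, use \eqref{eq:sp} with $\mu\sim|f|/\e$. If $|x'-Y|\ge C|f|$ with $C$ large, the phase is not stationary, and we get $\e^{-k/2}(\e/|z|)^k\lesssim|z|^{-k/2}$.
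\end{proof}

No uniformity in $\xi_0$ is needed to pass from beams to general data.

\begin{lem}\label{lem:cover}
Let $N^\e$ be seminorms on $L^2(\R^n)$ with $N^\e(a)\lesssim\|a\|_{L^2}$ uniformly in $\e$. Suppose that for almost every $\xi_0$ there is $\gamma>0$, independent of $\kappa$, such that $N^\e(a)\lessapprox\e^\gamma$ for $a\in C_0^\infty(B(\xi_0,\e^\kappa))$. Then $N^\e(a)\to0$ as $\e\to0$, for every $a\in L^2$.
\end{lem}

\begin{proof}
For integers $M,l\ge1$, let $\kappa=1/(2M(2M+n))$. Let $K_{M,l}$ be the set of $\xi_0$ with $|\xi_0|\le l$ such that
$$N^\e(a)\le l\,\e^{1/M-M\kappa}\|a\|_{C^M}\quad\text{for all }\e\le1/l\text{ and }a\in C_0^\infty(B(\xi_0,\e^\kappa)).$$
The balls being open, these sets are compact. By assumption they cover $\R^n$ up to a null set.

Fix $K=K_{M,l}$ and $a\in C_0^\infty$. Take a standard partition of unity $(\varrho_i)$ at scale $\e^\kappa$, with supports of diameter less than $\e^\kappa$. Let $a^\e$ be the sum of the $\varrho_ia$ for which $\operatorname{supp}\varrho_i$ meets $K$. There are $O(\e^{-n\kappa})$ such terms, so
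$$N^\e(a^\e)\lesssim\e^{1/M-(2M+n)\kappa}\to0.$$
Since $K$ is compact, $a^\e\to a\mathbf 1_K$ in $L^2$, hence $N^\e(a\mathbf 1_K)\to0$. The functions $a\mathbf 1_K$ span a dense subspace of $L^2$.
\end{proof}

\section{Existence and a priori estimates}\label{sec:apriori}

Introduce the densities
$$\rho=|u|^2,\quad j=\RE(\bar u\,\e Du),\quad \T_{lm}=\RE(\e D_lu\,\overline{\e D_mu}),\quad p=\frac{\e^\alpha}{\si+1}|u|^{s}.$$
A solution to \eqref{eq:pb} satisfies
\begin{equation}\label{eq:cons}
\begin{gathered}
\d_t\rho+\operatorname{div}j=0,\qquad\d_tj+\operatorname{div}\T+\si\nabla p+\rho\nabla V=\frac{\e^2}4\nabla\Delta\rho,\\
\frac d{dt}\int\Big(\frac12|\e Du|^2+p\Big)=-\int\nabla V\cdot j.
\end{gathered}
\end{equation}
Their integrated forms below are justified for solutions in $\Sigma$ by the usual regularization (\cite{Caz}). They also hold for linear solutions, with $p=0$. Following \cite{CDS}, set $E_0(u)=\frac12\|\e Du\|_{L^2}^2+\frac12\|xu\|_{L^2}^2$. Then
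\begin{equation}\label{eq:E}
\frac d{dt}\Big(E_0(u)+\int p\Big)=\int(x-\nabla V)\cdot j.
\end{equation}
Since $|\nabla V|\lesssim1+|x|$, Gronwall's lemma gives, on bounded time intervals,
\begin{equation}\label{eq:bound}
\|u(t)\|_{L^2}=\|\varphi\|_{L^2},\qquad\|u(t)\|_{\Sigma_\e}+\int p\lesssim1,\qquad\|xu(t)\|_{L^2}\lesssim\e+t.
\end{equation}
The last estimate follows from $\frac d{dt}\|xu\|_{L^2}\le\|\e Du\|_{L^2}$. Together with the local theory in $\Sigma$, this gives the first point of Theorem~\ref{theo}, which is known (\cite{CDS}).

The next lemma adapts the Morawetz estimate of Lin and Strauss \cite{LS} to a moving submanifold.

\begin{lem}\label{lem:mor}
Let $Q\subset\,]0,\infty[\times\R^n$ be compact. Let $z=(z_1,\dots,z_d)$ be smooth and real near $Q$, with $\nabla_xz$ of rank $d$. Set
$$\Omega_r=Q\cap\{|z|\le r\},\qquad L_l=\d_tz_l+\nabla z_l\cdot\e D.$$
If $d=1$ and $r\ge\e^{2/3}$, or if $d=3$ and $r>0$, then
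$$\iint_{\Omega_r}\Big(\sum_l|L_lu|^2+p\Big)\lesssim r.$$
If $d=3$, we also have $\iint_{\Omega_r}\rho\lesssim r^3/\e^2$.
\end{lem}

\begin{proof}
By \eqref{eq:bound}, we may assume $r\le1$. Multiplying $z$ by a smooth invertible matrix replaces the $L_lu$ by linear combinations of them, up to $O(|z|)(|u|+|\e Du|)$. We may therefore assume $\nabla z_l\cdot\nabla z_m=\delta_{lm}+O(|z|)$.

Let $A(z)=(r^2+|z|^2)^{1/2}$ and $\Theta=\zeta A(z)$, where $\zeta\ge0$ is a cutoff equal to $1$ on $Q$. Integrating the time derivative of $\int(\d_t\Theta\,\rho+\nabla\Theta\cdot j)$, we obtain from \eqref{eq:cons}
$$\iint\Big(\d_t^2\Theta\,\rho+2\nabla\d_t\Theta\cdot j+\nabla^2\Theta:\T+\si\Delta\Theta\,p-\frac{\e^2}4\Delta^2\Theta\,\rho\Big)=\iint\nabla\Theta\cdot\nabla V\rho.$$
The right hand side is $O(1)$. Since $\d^\nu A=O(A^{1-|\nu|})$, the first three terms of the integrand add up to
$$\zeta\sum_{l,m}\d_{lm}A\,\RE(L_lu\,\overline{L_mu})+O(|u|^2+|\e Du|^2).$$
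Likewise $\Delta\Theta=\zeta\Delta_zA+O(1)$ and $\Delta^2\Theta=\zeta\Delta_z^2A+O(A^{-2})$. Moreover $A''\ge r^2A^{-3}I$, and $r^2A^{-3}\gtrsim1/r$ on $\Omega_r$.

If $d=1$, then $\e^2|\Delta^2\Theta|\lesssim\e^2r^{-3}\le1$, and the result follows from \eqref{eq:bound}. If $d=3$, then $-\Delta_z^2A=15r^4A^{-7}$ is positive, and is $\gtrsim r^{-3}$ on $\Omega_r$. The remaining error is $\e^2\iint_{\operatorname{supp}\zeta}\rho/|z|^2$. It is $O(1)$ by \eqref{eq:bound} and Hardy's inequality in the three variables $z$, which can be taken locally as coordinates.
\end{proof}

In dimension two we also use an interaction Morawetz estimate, as in \cite{CKSTT,PV}.

\begin{lem}\label{lem:2d}
If $n=2$ and $\si\le1$, then $\int_0^T\int p\lesssim\e^{\si/3}$ for every $T>0$.
\end{lem}

\begin{proof}
Let $r=\e^{2/3}$ and $\Theta=(r^2+|x|^2)^{1/2}$. The quantity $\iint\nabla\Theta(x-y)\cdot j(x)\rho(y)\,dxdy$ is bounded. With $\Theta$ evaluated at $x-y$, its time derivative is
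\begin{multline*}
\iint\nabla^2\Theta:\big(\T(x)\rho(y)-j(x)\otimes j(y)\big)+\si\iint\Delta\Theta\,p(x)\rho(y)\\
-\iint\Big(\nabla\Theta\cdot\nabla V(t,x)+\frac{\e^2}4\Delta^2\Theta\Big)\rho(x)\rho(y).
\end{multline*}
The last integral is $O(1)$. The first is nonnegative, by $j\otimes j\le\rho\T$ and the symmetry in $(x,y)$. Tile $\R^2$ by squares $K$ of side $r$, and let $m_K$, $p_K$, $e_K$ be the integrals over $K$ of $\rho$, $p$, $|\e Du|^2+\rho$. We have obtained
$$\int_0^T\sum_Km_Kp_K\,dt\lesssim r.$$
The squares with $m_K\ge r^{1/2}$ thus contribute $O(r^{1/2})$ to $\iint p$. Since $r\ge\e$, the Gagliardo--Nirenberg inequality on $K$ gives $p_K\lesssim m_Ke_K^\si\le m_K^\si e_K$. The other squares thus contribute $O(r^{\si/2})$.
\end{proof}

\section{Inside the boundary layer}\label{sec:cl}

Under additional restrictions on $n$ and $\si$, \eqref{eq:asym1} is proved in \cite[\S6]{CM}. A compactness argument covers the whole range.

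The function $\psi^\e(t,x)=\e^{n/2}u^\e(\e t,\e x)$ solves \eqref{eq:nls} with the additional potential $V(\e t,\e x)=O(\e|x|+\e^2|x|^2)$. By \eqref{eq:bound}, $\psi^\e$ is bounded in $C([0,\Lambda];\Sigma)$, and $\d_t\psi^\e$ is bounded in $L^\infty([0,\Lambda];\Sigma')$. The embedding $\Sigma\subset L^2\cap L^s$ is compact, so $(\psi^\e)$ is relatively compact in $C([0,\Lambda];L^2\cap L^s)$. Any limit solves \eqref{eq:nls} and lies in $L^\infty([0,\Lambda];H^1)$. By uniqueness in this class (\cite[\S4.2]{Caz}), it equals $\psi$.

By \eqref{eq:cons}, the energy $\frac12\|\nabla\psi^\e\|_{L^2}^2+\frac1{\si+1}\|\psi^\e\|_{L^s}^s$ varies by $O(\e)$ on $[0,\Lambda]$, while that of $\psi$ is constant. Hence $\|\nabla\psi^\e\|_{L^2}\to\|\nabla\psi\|_{L^2}$ uniformly, and $\psi^\e\to\psi$ in $C([0,\Lambda];H^1)$. We can now pass to the limit in
$$\frac d{dt}\|x\psi^\e\|_{L^2}^2=2\IM\int\overline{\psi^\e}\,x\cdot\nabla\psi^\e.$$
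This shows that $\|x\psi^\e\|_{L^2}\to\|x\psi\|_{L^2}$ uniformly, and \eqref{eq:asym1} follows. The same proof applies to the linear equation: for $g\in\Sigma$,
\begin{equation}\label{eq:cllin}
\e^{n/2}\big(R^\e(\e t)g\big)(\e\,\cdot)\to U_0(t)g\quad\text{in }C([0,\Lambda];\Sigma).
\end{equation}

\section{Beyond the boundary layer}\label{sec:beyond}

Set $g^\e(t)=R^\e(t)^{-1}u^\e(t)$. In this section, $o(1)$ denotes a quantity whose modulus has $\lim_{\Lambda\to\infty}\limsup_{\e\to0}\sup_{\Lambda\e\le t\le T}$ equal to zero. We first prove
\begin{equation}\label{eq:L2}
\|g^\e(t)-\psi_+\|_{L^2}=o(1),
\end{equation}
and deduce \eqref{eq:asym2} in Section~\ref{sec:concl}. Since $\|g^\e(t)\|_{L^2}=\|\varphi\|_{L^2}=\|\psi_+\|_{L^2}$, it is enough to show that $\langle g^\e(t)-\psi_+,g\rangle=o(1)$ for $g$ in a dense subset of $L^2$. With $v(t)=R^\e(t)g$, we have
\begin{equation}\label{eq:dual}
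\frac d{dt}\langle g^\e(t),g\rangle=\frac d{dt}\langle u,v\rangle=-i\e^{\alpha-1}\langle F(u),v\rangle.
\end{equation}

\subsection{Matching the two r\'egimes}

\begin{prop}\label{prop:match}
If $T<T_c$, then \eqref{eq:L2} holds for every $\si$ in Assumption~\ref{hyp:nl}.
\end{prop}

\begin{proof}
With $S$ from Lemma~\ref{lem:S}, let $K=\e D-\nabla S$ and $\M(t)=\frac12\|Ku\|_{L^2}^2+\int p$. From \eqref{eq:cons} and the eikonal equation,
$$\M'=-\RE\int\nabla^2S\,Ku\cdot\overline{Ku}-\si\int\Delta S\,p+\frac{\e^2}4\int\Delta^2S\,\rho.$$
Let $\beta=\min(2,\alpha)>1$. Lemma~\ref{lem:S} gives
$$\M'\le-\Big(\frac\beta t-Ct\Big)\M+\frac{C\e^2}t,$$
and $\M(\e)\lesssim1$ by \eqref{eq:bound}. Therefore $\int p\le\M(t)\lesssim(\e/t)^\beta$ on $[\e,T]$.

For $g\in\Sigma$ and $v=R^\e g$, the same computation without $p$ gives $\|Kv\|_{L^2}\lesssim\e/t$. The Gagliardo--Nirenberg inequality for $e^{-iS/\e}v$ yields $\e^\alpha\|v\|_{L^s}^s\lesssim(\e/t)^\alpha$. By H\"older's inequality, the right hand side of \eqref{eq:dual} is $O(\e^{-1}(\e/t)^\beta)$. Its integral over $[\Lambda\e,T]$ is $O(\Lambda^{1-\beta})$.

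Finally, \eqref{eq:asym1} and \eqref{eq:cllin} show that $\langle g^\e(\Lambda\e),g\rangle\to\langle\psi(\Lambda),U_0(\Lambda)g\rangle$ as $\e\to0$. By \eqref{eq:scatt}, this tends to $\langle\psi_+,g\rangle$ as $\Lambda\to\infty$.
\end{proof}

In view of \eqref{eq:n1}, this settles the case $n=1$, $\si<2$. In the other cases, we may assume $T\ge T_c$. Fix $t_1\in\,]0,T_c[$. We know that $g^\e(t_1)\to\psi_+$ in $L^2$, and it remains to treat $[t_1,T]$.

For a good $\xi_0$, cover $[t_1,T]$ by finitely many of the intervals $J$ of Lemma~\ref{lem:beam}. For each of them, set $\Omega_r=Q\cap\{|z|\le r\}$, with $z$ as in that lemma. Since $z$ is a submersion in $(t,x)$, the bounds of the lemma read as follows, the sums being over dyadic $r$:
\begin{align}
\text{fold:}\quad&|\I(b)|\lessapprox\sum_{\e^{2/3}\le r\lesssim1}r^{-1/4}\mathbf 1_{\Omega_r},&&|\Omega_r|\lesssim r;\label{eq:dy1}\\
\text{case \eqref{eq:nf}:}\quad&|\I(b)|\lessapprox\sum_{\e\le r\lesssim1}r^{-k/2}\mathbf 1_{\Omega_r},&&|\Omega_r|\lesssim r^{k+1}.\label{eq:dy2}
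\end{align}
These sums have $O(|\log\e|)$ terms, so it will be enough to gain a fixed positive power of $\e$ on each term.

\subsection{The linear r\'egime for $\si\ge2/n$}

Let $q_0=2+4/n\le6$. For a beam, we estimate $\e\iint_Q|\I(b)|^{q_0}$. The scale $r$ contributes $\e r^{1-q_0/4}\lesssim\e^{2/3}$ in \eqref{eq:dy1}. It contributes $\e r^{1-2k/n}\lesssim\e+\e^{2/n}$ in \eqref{eq:dy2}, because $k\le n-1$. By \eqref{eq:str}, Lemma~\ref{lem:cover} thus applies to
$$N^\e(a)=\e^{1/q_0}\|v_a\|_{L^{q_0}([t_1,T]\times\R^n)}.$$
Let $q=2s/\alpha$, so that $(q,s)$ is admissible. Since $\alpha\ge2$, we have $2<q\le s$ and $s\ge q_0$. Set $v=U^\e(t,t_1)u(t_1)=R^\e(t)g^\e(t_1)$. We know that $g^\e(t_1)$ converges in $L^2$. Interpolating between $(q_0,q_0)$ and an admissible pair with space exponent larger than $s$, we find
$$\eta^\e:=\e^{1/q}\|v\|_{L^q([t_1,T];L^s)}\to0.$$

The rest is a classical bootstrap. Let $\mathcal X(t)=\e^{1/q}\|u\|_{L^q([t_1,t];L^s)}$. By \eqref{eq:bound}, $\|u(t)\|_{L^s}\lesssim\e^{-2/q}$. On $[t_1,t]$, \eqref{eq:str} gives
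$$\|u-v\|_{L^\infty L^2}+\e^{1/q}\|u-v\|_{L^qL^s}\lesssim\e^{\alpha-1-1/q}\|u\|_{L^\infty L^s}^{s-q}\|u\|_{L^qL^s}^{q-1}\lesssim\mathcal X(t)^{q-1}.$$
Thus $\mathcal X\le\eta^\e+C\mathcal X^{q-1}$. By continuity, $\mathcal X(T)\le2\eta^\e$ for small $\e$. Hence $u-v\to0$ in $L^\infty([t_1,T];L^2)$, which proves \eqref{eq:L2}.

\subsection{The linear r\'egime for $\si<2/n$}

Here $n\ge2$ and $\si<1$.

\begin{prop}\label{prop:key}
Let $T$ be as in Theorem~\ref{theo} and let $\xi_0$ be good. There is $\gamma>0$, independent of $\kappa$, such that for $a\in C_0^\infty(B(\xi_0,\e^\kappa))$,
$$\e^{\alpha-1}\int_{t_1}^T|\langle F(u),v_a\rangle|\,dt\lessapprox\e^\gamma.$$
\end{prop}

This implies \eqref{eq:L2}. Indeed, by \eqref{eq:dual}, Lemma~\ref{lem:cover} then applies to
$$N^\e(a)=\sup_{t_1\le t\le T}|\langle g^\e(t)-g^\e(t_1),\mathcal F^{-1}a\rangle|.$$

\begin{proof}
We work on one interval $J$. Since $\e^{\alpha-1}\|F(u)\|_{L^{s'}}\lesssim\e^{-1}$, negligible functions contribute $\lessapprox\e$. So we may replace $v_a$ by $\I(b)$.

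\emph{Step 1: reduction to local quantities.} If $k=0$, or for a fold, we have to estimate respectively
$$I_0=\e^{\alpha-1}\iint_Q|u|^{2\si+1},\qquad I_r^{\rm fold}=\e^{\alpha-1}r^{-1/4}\iint_{\Omega_r}|u|^{2\si+1}\quad(r\ge\e^{2/3}).$$
For a fold, Lemma~\ref{lem:mor} with $d=1$ gives $\iint_{\Omega_r}p\lesssim r$.

In the case \eqref{eq:nf}, we use that the beam is transverse to $\{f=0\}$. Let $L=\d_tf+\nabla f\cdot\e D$, with formal adjoint $L^*$ in $x$. Then
$$L^*\I(b)=\I\big((Zf)\,b+\e L'b\big),$$
where $L'$ is a first order differential operator independent of $\e$. As $Zf\ne0$, a finite Neumann series gives an amplitude $\tilde b$, satisfying the assumptions of Lemma~\ref{lem:beam}, such that $\I(b)-L^*\I(\tilde b)$ is negligible. We can thus replace $\langle F(u),\I(b)\rangle$ by $\langle LF(u),\I(\tilde b)\rangle$.

The identity $\e\nabla f\cdot\nabla|u|^2=-2\IM(\bar uLu)$ shows that $|LF(u)|\lesssim|u|^{2\si}|Lu|$. By \eqref{eq:bound} and H\"older's inequality, the part of $\I(\tilde b)$ outside $Q$ again contributes $\lessapprox\e$. By \eqref{eq:dy2}, we are left with
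$$I_r=\e^{\alpha-1}r^{-k/2}\,\|Lu\|_{L^2(\Omega_r)}\Big(\iint_{\Omega_r}|u|^{4\si}\Big)^{1/2}\qquad(r\ge\e).$$
Set $m_r=\iint_{\Omega_r}\rho$ and $p_r=\iint_{\Omega_r}p$. Both are $O(1)$. We claim that
\begin{align}
&\|Lu\|_{L^2(\Omega_r)}^2+p_r\lesssim r+\e^{2/3}&&\text{if }k=1,\label{eq:k1}\\
&\|Lu\|_{L^2(\Omega_r)}^2+p_r\lesssim r,\qquad m_r\lesssim r^3/\e^2&&\text{if }k\ge2.\label{eq:k2}
\end{align}
If $f=t-t_0$, then $L=1$, and these bounds follow from \eqref{eq:bound} and $r\ge\e$. Otherwise $\d_{x''}f\neq0$. For $k=1$, apply Lemma~\ref{lem:mor} to the function $f$, with radius $\max(r,\e^{2/3})$. For $k\ge2$, apply it to the three functions $f$, $x_1'-Y_1$, $x_2'-Y_2$, whose spatial gradients are independent.

\emph{Step 2: the case $\si\le1/2$.} Then $n\ge3$. H\"older's inequality gives $I_0\lesssim\e^{\alpha-1}$ and
\begin{equation}\label{eq:fold}
I_r^{\rm fold}\lesssim\e^{\alpha-1}r^{1/4-\si}\lesssim\e^{\alpha-1}+\e^{(n-2/3)\si-5/6}.
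\end{equation}
The last exponent is positive if $\si>5/(6n-4)$. For $n\ge4$ this follows from $\si>1/n$. For $n=3$ it means $\si>5/14$, and otherwise there is no fold by assumption.

Next, $\iint_{\Omega_r}|u|^{4\si}\le m_r^{2\si}|\Omega_r|^{1-2\si}$, so
$$I_r\lesssim\e^{\alpha-1}r^{1/2-(k+1)\si}\,m_r^\si\,\|Lu\|_{L^2(\Omega_r)}.$$
If $k=1$, \eqref{eq:k1} gives
$$I_r\lesssim\e^{\alpha-1}\big(r^{1-2\si}+\e^{1/3}r^{1/2-2\si}\big)\lesssim\e^{\alpha-1}+\e^{(n-2)\si-1/6},$$
and $(n-2)\si>1/3$. If $2\le k\le n-1$, then $(k+1)\si\le\alpha$, and \eqref{eq:k2} gives
$$I_r\lesssim(\e/r)^{\alpha-1}\min(1,r^3/\e^2)^\si\lesssim\e^{(\alpha-1)/4}+\e^{\si/4}.$$
The last bound is obtained by comparing $r$ with $\e^{3/4}$.

\emph{Step 3: the case $\si>1/2$.} Then $n\in\{2,3\}$. Let $\lambda=1-1/(2\si)\in\,]0,1/2[$. The exponents $2\si+1$ and $4\si$ lie between $2$ and $s$. Interpolating between $\rho$ and $p$, we get
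\begin{gather*}
I_0\lesssim\e^{n/2-1}\Big(\iint_Qp\Big)^\lambda,\qquad I_r^{\rm fold}\lesssim\e^{n/2-1}r^{-1/4}p_r^\lambda,\\
I_r\lesssim\e^{n/2-1}r^{-k/2}\|Lu\|_{L^2(\Omega_r)}\,p_r^\lambda.
\end{gather*}
Let $n=3$. Then $I_0$ and $I_r^{\rm fold}$ are $O(\e^{1/3})$. So is $I_r$ if $k=1$, by \eqref{eq:k1}. If $k=2$, \eqref{eq:k2} gives $I_r\lesssim(\e/r)^{1/2}r^\lambda\le\e^\lambda$.

Let $n=2$. By Lemma~\ref{lem:2d}, $I_0\lesssim\e^{\si\lambda/3}$. Folds occur only if $\si>2/3$, that is $\lambda>1/4$. Since $p_r\lesssim r$, we then have
\begin{equation}\label{eq:fold2}
I_r^{\rm fold}\lesssim p_r^{\lambda-1/4}\lesssim\e^{\si(\lambda-1/4)/3}.
\end{equation}
In the case \eqref{eq:nf}, necessarily $k=1$. For $r\ge\e^{2/3}$ we get $I_r\lesssim p_r^\lambda\lesssim\e^{\si\lambda/3}$. For $r\le\e^{2/3}$, set $\mu=2\si/(\si+1)\in\,]2/3,1[$. H\"older's inequality and \eqref{eq:k1} give
$$\iint_{\Omega_r}|u|^{4\si}\lesssim\e^{(2/3-2\si)\mu}r^{2-2\mu}.$$
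Using $4\si-2\si\mu=2\mu$, we conclude that
$$I_r^2\lesssim\e^{4\si-2}\,r^{-1}\,\e^{2/3}\,\e^{(2/3-2\si)\mu}r^{2-2\mu}=(\e/r)^{2\mu-1}\e^{(2\mu-1)/3}\le\e^{1/9}.$$
In every case we have gained a positive power of $\e$ which depends only on $n$ and $\si$.
\end{proof}

\subsection{Conclusion}\label{sec:concl}

We show that \eqref{eq:L2}, on any interval $[0,T]$, implies
\begin{equation}\label{eq:fin}
\|u-u_+\|_{\Sigma_\e}^2+\int p=o(1).
\end{equation}
As in \cite{BGTV}, the point is to prove the convergence of the energy norm. Let $w=u-u_+$. For $g\in\mathcal S(\R^n)$ and $v=R^\e g$, \eqref{eq:Nm} and dominated convergence give
\begin{equation}\label{eq:app}
\limsup_{\e\to0}\sup_{0\le t\le T}\|u_+-v\|_{\Sigma_\e}\lesssim\|\psi_+-g\|_{H^1}.
\end{equation}
In particular $w$ is bounded in $\Sigma_\e$, and \eqref{eq:L2} is equivalent to $\|w\|_{L^2}=o(1)$.

Expand $E_0(u)$ and $\int(x-\nabla V)\cdot j(u)$, which are quadratic in $u=u_++w$. If $u_+$ is replaced by $v$ in the cross terms, they are $O(\|w\|_{L^2})$. This is seen by integrating by parts, since $v$ is bounded in the norm \eqref{eq:Nm} with $m=2$. By \eqref{eq:app} and density, the true cross terms are $o(1)$. Hence
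\begin{gather*}
E_0(u)-E_0(u_+)=E_0(w)+o(1),\\
\int(x-\nabla V)\cdot\big(j(u)-j(u_+)\big)=O(E_0(w))+o(1).
\end{gather*}
Since $\|U_0(t)\psi_+\|_{L^s}\to0$, \eqref{eq:scatt} and the conservation of energy for \eqref{eq:nls} give
$$\frac12\|\nabla\varphi\|_{L^2}^2+\frac1{\si+1}\|\varphi\|_{L^s}^s=\frac12\|\nabla\psi_+\|_{L^2}^2.$$
So $E_0(u)+\int p-E_0(u_+)$ tends to zero at $t=0$. Subtract the identities \eqref{eq:E} for $u$ and for $u_+$, and integrate from $0$. The interval $[0,\Lambda\e]$ contributes $O(\Lambda\e)$, and we obtain
$$E_0(w(t))+\int p(t)\le o(1)+C\int_{\Lambda\e}^tE_0(w(\tau))\,d\tau.$$
Gronwall's lemma gives \eqref{eq:fin}. This completes the proof of Theorem~\ref{theo}.

\section{Refocusing, and the remaining cases}\label{sec:last}

\begin{proof}[Proof of Corollary~\ref{cor}]
If $V$ is real analytic, so is $X(t,\cdot)$. A point $(t,\xi)$ is then focal if and only if $X(t,\cdot)$ is constant. The positive times with this property form a closed subset of $[T_c,\infty[$, and $T_*$ is the smallest one. By Theorem~\ref{theo}, it remains to show that \eqref{eq:asym2} fails for $T=T_*<\infty$.

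Write $X(T_*,\cdot)=x_*$. In a chart at $(T_*,\xi_0)$ we have $k=n$, and $H(T_*,\theta)-x_*\cdot\theta$ is constant. Choose $\xi_0$ and a fixed $a\in C_0^\infty(\omega)$ with $\langle\psi_+,\mathcal F^{-1}a\rangle\ne0$. This is possible since $\psi_+\ne0$. By Proposition~\ref{prop:maslov}, $v_a(T_*)=\I(b)+O(\e^2)$ in $L^2$, and
$$|\I(b)(T_*,x)|\lesssim\e^{-n/2}\big(1+|x-x_*|/\e\big)^{-n-1}.$$
So $\|\I(b)(T_*)\|_{L^{s'}}\lesssim\e^{\alpha/s}$. As $\langle u_+,v_a\rangle\to\langle\psi_+,\mathcal F^{-1}a\rangle$, H\"older's inequality gives $\e^\alpha\|u_+(T_*)\|_{L^s}^s\gtrsim1$.

On the other hand, \eqref{eq:asym2} on $[0,T_*]$ would imply \eqref{eq:L2}, hence \eqref{eq:fin}. By the Gagliardo--Nirenberg inequality, we would get $\e^\alpha\|u_+(T_*)\|_{L^s}^s\to0$, a contradiction.
\end{proof}

The statement one would like is Theorem~\ref{theo} for all $T<T_*$, without exception. We have proved it for all $\si$ when $n\ge4$, and outside \eqref{eq:exc} when $n\le3$. What is left open is the crossing of a fold in the cases \eqref{eq:exc}.

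For $n=2,3$, these exceptions come only from \eqref{eq:fold} and \eqref{eq:fold2}. Rays are tangent to a fold, so the transversality used in Step~1 is not available. Our a priori estimates then do not exclude that a fixed part of the mass of $u^\e$ travels along the caustic in a layer of width $\e^{2/3}$. For $n=1$ and $\si<2$, we also lack a bound on $I_0$ once several branches overlap. We have no reason to think that \eqref{eq:asym2} fails in these cases.

\end{document}
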